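\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Lie}{L_{\infty}}
\newcommand{\Xham}{\mathfrak{X}_{\mathrm{Ham}}}
\newcommand{\maps}{\colon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}

\title{Recovering an $n$-Plectic Form from its Lie $n$-Algebra}
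\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rogers proved that an $n$-plectic manifold gives a Lie $n$-algebra of
observables. We study when this construction can be reversed. We first
show that the Lie $n$-algebra is a complete invariant of $n$-plectic
vector spaces, up to the sign of the form, and that on an arbitrary
$n$-plectic manifold it detects the existence of Darboux coordinates.
We then show that it determines the Cartan 3-form of a compact simple
Lie group.

Finally, for a generic linear type, we classify the germs of
$n$-plectic forms which are determined by their observables. For
$n\geq 3$ these are exactly the germs with constant coefficients. For
$n=2$ there is exactly one more family, which lives on 2-step
nilpotent Lie groups.
\end{abstract}

\section{Introduction}

An $n$-plectic manifold is a manifold $M$ with a closed $(n+1)$-form
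$\omega$ such that $v\mapsto\iota_v\omega$ is injective on each tangent
space. An $(n-1)$-form $\alpha$ is Hamiltonian if
$d\alpha=-\iota_{v_\alpha}\omega$ for some vector field $v_\alpha$.
The starting point of Rogers' higher symplectic geometry is the
following theorem \cite[Thm.~3.14]{Thesis}, \cite{Rogers}: the complex
\[
C^\infty(M)\xrightarrow{d}\Omega^1(M)\xrightarrow{d}\cdots
\xrightarrow{d}\Omega^{n-2}(M)\xrightarrow{d}\Omega^{n-1}_{\mathrm{Ham}}(M),
\]
placed in degrees $n-1,\ldots,0$, is a Lie $n$-algebra
$\Lie(M,\omega)$. Its brackets of arity $k\geq2$ vanish unless all
arguments have degree 0, in which case
\[
l_k(\alpha_1,\ldots,\alpha_k)=\zeta(k)\,
\omega(v_{\alpha_1},\ldots,v_{\alpha_k},\cdots),\qquad
\zeta(k)=-(-1)^{k(k+1)/2}.
\]

For $n=1$ this is the Poisson Lie algebra, and Darboux's theorem says
that there is no local geometry for it to remember. For $n\geq2$, which
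we assume from now on, there is a great deal. Even forms with constant
coefficients come in continuous families. One would like to strengthen
Rogers' theorem by saying that the observables determine the form. We
prove this for the basic examples, and we find exactly when it is true
among forms of generic linear type.

\subsection*{Overview of main results}

We compare Lie $n$-algebras up to quasi-isomorphism, written $\simeq$.
Our morphisms need not be strict, continuous, or induced by maps of
manifolds. Multiplication by $\lambda\neq0$ is an isomorphism
$\Lie(M,\omega)\to\Lie(M,\lambda\omega)$, so the scale of $\omega$
cannot be recovered. Let $\Lie(M,\omega)_x$ denote the Lie $n$-algebra
of germs of observables at $x$.

\begin{definition}
A germ $(M,\omega,x)$ is {\bf determined by its observables} iff every
$n$-plectic germ $(M',\omega',x')$ with $\dim M'\leq\dim M$ and
$\Lie(M',\omega')_{x'}\simeq\Lie(M,\omega)_x$ is isomorphic to
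$(M,\lambda\omega,x)$ for some $\lambda\neq0$. A germ is {\bf flat}
iff $\omega$ has constant coefficients in some chart around $x$.
\end{definition}

\noindent The bound on the dimension cannot be relaxed even by one
(Remark \ref{dim_rem}). Our main results are:

\begin{enumerate}
\item Every flat germ is determined by its observables
(Theorem \ref{flat_thm}). Hence two $n$-plectic vector spaces have
quasi-isomorphic Lie $n$-algebras iff they are isomorphic up to sign.
Moreover, an arbitrary $n$-plectic form is flat at $x$ iff
$\Lie(M,\omega)_x\simeq\Lie(T_xM,\omega_x)_0$.

\item The germ of the Cartan 3-form on a compact simple Lie group is
determined by its observables. So is that of any bi-invariant 2-plectic
form on a compact Lie group (Theorem \ref{group_thm}).

\item Suppose that the linear form $\omega_x$ is `general' in the sense
of Definition \ref{general_def}. If $n\geq3$, the germ is determined by
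its observables iff it is flat. If $n=2$, it is so determined iff it is
flat or belongs to an explicit family of non-flat germs on nilpotent Lie
groups (Theorem \ref{class_thm}).
\end{enumerate}

\noindent General forms are open and dense in $\Lambda^{n+1}(\R^m)^*$
when $3\leq n\leq m-7$ and $m\geq18$, and when $n=2$ and $m\geq110$.
The first two results also hold with Lie $n$-algebras of global
observables in place of germs.

\subsection*{Previous work}

Shanks and Pursell \cite{SP} recovered a manifold from its compactly
supported vector fields. Omori \cite{Omori} proved versions for volume
and symplectic forms; see also Atkin and Grabowski \cite{AG}. These
theorems depend on vector fields with small support. A general form has
none, and its Hamiltonian vector fields alone do not determine it
(Remark \ref{top_rem}). We use the bracket $l_{n+1}$ instead.

Section \ref{germ_sec} collects known facts. Lemma \ref{morph_lem} is
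due to Baez and Crans \cite{BC}. The cocycle obtained by evaluating
$\omega$ at a point appears in \cite[Sec.~6.5]{Thesis} for $n=2$, and in
Callies, Fr\'egier, Rogers, and Zambon \cite{CFRZ} for all $n$. Its
restriction to translations gives the Heisenberg Lie $n$-algebra of
Fiorenza, Rogers, and Schreiber \cite{FRS}. Ritter and Saemann \cite{RS}
studied automorphisms of $\Lie(M,\omega)$. Darboux theorems for
particular linear types can be found in Martin \cite{Martin} and in
Ryvkin and Wurzbacher \cite{RW}. The isotropic subalgebras in Section
\ref{model_sec} are familiar from the theory of Manin pairs \cite{AKS}.
We know of no earlier reconstruction theorem that covers arbitrary
linear types.

\section{Lie $n$-algebras from $n$-plectic germs}\label{germ_sec}

We begin by reducing the problem to Lie algebra cohomology. We write
$\delta$ for the Chevalley--Eilenberg differential with trivial real
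coefficients, so that $\delta\xi(u,v)=-\xi([u,v])$. An $(n+1)$-cocycle
$c$ on a Lie algebra $\g$ gives a Lie $n$-algebra $\g[c]$. It consists
of $\g$ in degree 0 and $\R$ in degree $n-1$, and its only non-zero
brackets are the bracket of $\g$ and $l_{n+1}=\zeta(n+1)c$.

\begin{lemma}[\cite{BC}]\label{morph_lem}
A linear map $\phi\maps\fa\to\g$ and a scalar $\lambda$ form the linear
part of a morphism $\fa[c]\to\g[c']$ iff $\phi$ is a Lie algebra
morphism and $\phi^*c'-\lambda c$ is a coboundary.
\end{lemma}
\begin{proof}
For degree reasons, the only other component of a morphism is a map
$f\maps\Lambda^n\fa\to\R$. The equations for a morphism say that $\phi$
preserves brackets and that $\phi^*c'-\lambda c=\pm\delta f$.
\end{proof}

A {\bf symmetry} of $\omega$ is a vector field $v$ with
$\mathcal{L}_v\omega=0$, that is, a locally Hamiltonian vector field.
Let $\g_x$ be the Lie algebra of germs of symmetries at $x$. Given
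symmetries $v_i$, a point $y$, and $Y\in T_yM$, put
\[
c_y(v_0,\ldots,v_n)=\omega(v_0,\ldots,v_n)\vert_y,\qquad
\gamma_Y(v_1,\ldots,v_n)=\omega(v_1,\ldots,v_n,Y).
\]
Rogers' formula for $d\,\omega(v_1,\ldots,v_k,\cdots)$
\cite[Lemma 3.6]{Thesis}, with $k=n+2$ and $k=n+1$, says that
\begin{equation}\label{derivative}
\delta c_y=0,\qquad Y(c)=\pm\delta\gamma_Y .
\end{equation}
Here $Y(c)$ is the derivative of $y\mapsto c_y$, and the sign depends
only on $n$. Integrating along paths, we see that the class of $c_y$ is
independent of $y$ on a connected domain.

Sending $\alpha$ to $v_\alpha$, a function $f$ to $f(x)$, and all forms
of intermediate degree to zero gives strict morphisms
\begin{equation}\label{ev}
\Lie(M,\omega)\to\Xham(M)[c_x],\qquad \Lie(M,\omega)_x\to\g_x[c_x].
\end{equation}
The second is a quasi-isomorphism by the Poincar\'e lemma. If $M$ is
connected, the first is an isomorphism on $H_{n-1}$. If also
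$H^j_{\mathrm{dR}}(M)=0$ for $1\leq j\leq n-1$, it is a
quasi-isomorphism. Recall that every quasi-isomorphism of
$L_\infty$-algebras over $\R$ has a quasi-inverse \cite{Kontsevich}.
Lemma \ref{morph_lem} therefore implies:

\begin{prop}\label{stalk_prop}
We have $\Lie(M,\omega)_x\simeq\Lie(M',\omega')_{x'}$ iff there is a Lie
algebra isomorphism $\phi\maps\g_x\to\g'_{x'}$ with
$[\phi^*c'_{x'}]=\lambda[c_x]$ for some $\lambda\neq0$.
\end{prop}

The next lemma lets us move symmetries from one manifold to another.

\begin{lemma}\label{move_lem}
Let $\fa$ be a finite-dimensional Lie algebra of symmetries of
$(M_0,\omega_0)$ near $x_0$, with cocycle $c^0$ at $x_0$. Suppose
$\Lie(M_0,\omega_0)_{x_0}\simeq\Lie(M,\omega)_x$. Then there are
$\lambda\neq0$ and an action $v\mapsto X_v$ of $\fa$ by symmetries on a
connected neighborhood $N$ of $x$ such that
\[
[X^*c_y]=\lambda[c^0]\in H^{n+1}(\fa)\qquad\text{for all }y\in N.
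\]
The same holds with $N=M$ if $\Lie(M_0,\omega_0)\simeq\Lie(M,\omega)$,
both manifolds are connected, $\fa\subseteq\Xham(M_0)$, and
$H^j_{\mathrm{dR}}(M_0)=0$ for $1\leq j\leq n-1$.
\end{lemma}
\begin{proof}
In the first case, restrict the isomorphism of Proposition
\ref{stalk_prop} to $\fa$, and represent the resulting finite-dimensional
algebra of germs on a common domain. In the second case, apply Lemma
\ref{morph_lem} to the composite
\[
\fa[c^0]\to\Xham(M_0)[c^0]\to\Lie(M_0,\omega_0)\to\Lie(M,\omega)
\to\Xham(M)[c_x],
\]
which is an isomorphism on $H_{n-1}$. In both cases (\ref{derivative})
takes us from $x$ to $y$.
\end{proof}

\section{Vector spaces and compact Lie groups}\label{model_sec}

We now treat the basic examples of \cite[Sec.~2.2]{Thesis}. Volume forms
and the canonical forms on exterior powers of cotangent bundles are flat,
so they are covered by our first theorem. The idea is that an abelian Lie
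algebra has no non-zero coboundaries. A cohomology class on it is an
actual form.

\begin{theorem}\label{flat_thm}
Let $(V,\eta)$ be an $n$-plectic vector space and $(M,\omega)$ a
connected $n$-plectic manifold. If $\Lie(M,\omega)\simeq\Lie(V,\eta)$,
then $\dim M\geq\dim V$. If the dimensions agree, then every point of $M$
has a chart with values in $V$ in which $\omega=\pm\eta$. The same
conclusions hold near $x$ if $\Lie(M,\omega)_x\simeq\Lie(V,\eta)_0$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{move_lem} to the abelian Lie algebra $V$ of
translations, whose cocycle is $\eta$. We obtain commuting vector fields
$X_v$ with
\[
\omega(X_{v_0},\ldots,X_{v_n})=\lambda\,\eta(v_0,\ldots,v_n)
\]
at every point of $N$. If $X_v$ vanishes at some point, then
$\iota_v\eta=0$, so $v=0$. Hence $\dim M\geq\dim V$. If the dimensions
agree, a basis of $V$ gives a commuting frame, which is locally a
coordinate frame. In these coordinates $\omega=\lambda\eta$, and a
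dilation reduces $\lambda$ to $\pm1$.
\end{proof}

\begin{corollary}
Two $n$-plectic vector spaces have quasi-isomorphic Lie $n$-algebras iff
they are isomorphic up to the sign of the form. An $n$-plectic germ
$(M,\omega,x)$ is flat iff $\Lie(M,\omega)_x\simeq\Lie(T_xM,\omega_x)_0$.
\end{corollary}

Next, let $G$ be a simply connected Lie group whose Lie algebra is
$\fz\oplus\fs$, with $\fz$ abelian and $\fs$ compact semisimple. A
bi-invariant 2-plectic form on $G$ is given at the identity by
\[
\omega_0=\eta+\nu_K,\qquad \nu_K(a,b,c)=K(a,[b,c]),
\]
where $\eta$ is a nondegenerate 3-form on $\fz$ and $K$ is a
nondegenerate invariant symmetric form on $\fs$. Either summand may be
absent.

\begin{theorem}\label{group_thm}
Let $(M,\omega)$ be a connected 2-plectic manifold with
$\Lie(M,\omega)\simeq\Lie(G,\omega_0)$. Then $\dim M\geq\dim G$. If the
dimensions agree, then $(M,\omega)$ is locally isomorphic to
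$(G,\lambda\omega_0)$ for some $\lambda\neq0$. The same conclusions hold
near $x$ if $\Lie(M,\omega)_x\simeq\Lie(G,\omega_0)_e$.
\end{theorem}
\begin{proof}
The Lie algebra $\fd=\fz\oplus\fs\oplus\fs$ acts on $G$ by
$(z,a,b)\mapsto(z+a)^L-b^R$, where $L$ and $R$ denote left and right
invariant vector fields. The isotropy algebra at $e$ is the diagonal
$\Delta\subseteq\fs\oplus\fs$. Since $H^1(G)=H^2(G)=0$, Lemma
\ref{move_lem} applies in both the global and the local case.

Because $H^1(\fs)=H^2(\fs)=0$, a class in $H^3(\fd)$ is determined by its
restrictions to the three summands. So the cocycle at $e$ is cohomologous
to $\eta+\nu_Q$, where $Q=K\oplus(-K)$ is extended by zero on $\fz$. We
obtain an action $X$ of $\fd$ on $N$ with
\[
X^*c_y=\lambda(\eta+\nu_Q)+\delta b
\]
for some 2-cochain $b$ depending on $y$.

Let $\fh$ be the isotropy algebra at $y$. Contraction with $h\in\fh$
kills the cocycle $X^*c_y$, which is therefore $\fh$-invariant. As $\fd$
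has an invariant inner product, $\fh$ acts completely reducibly on
cochains, and we may take $b$ to be $\fh$-invariant. Contracting with $h$
now gives
\[
\lambda\,\iota_h\eta=\delta\bigl(\lambda Q(h,\cdot)+\iota_hb\bigr).
\]
Restricting to $\fz$ shows that $\iota_h\eta=0$, so $h\in\fs\oplus\fs$.
The 1-cochain in parentheses is then closed, so it vanishes on
$[\fd,\fd]=\fs\oplus\fs$. Evaluating it on $h$ gives $Q(h,h)=0$.

Write $\fs\oplus\fs=\fd_+\oplus\fd_-$, where $\fd_\pm$ is the sum of the
simple ideals on which $\pm Q$ is positive definite. Both have dimension
$\dim\fs$, and $\fh$ meets them trivially. Hence $\dim\fh\leq\dim\fs$ and
$\dim M\geq\dim\fd-\dim\fh\geq\dim G$.

Suppose $\dim M=\dim G$. Then the action is transitive at $y$, and $\fh$
is the graph of a Lie algebra isomorphism $\fd_+\to\fd_-$ reversing the
sign of $Q$. So is $\Delta$. After composing $X$ with a $Q$-preserving
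automorphism of $\fd_-$, we may assume $\fh=\Delta$. The germ of $M$ at
$y$ is then $\fd$-equivariantly isomorphic to that of $G$ at $e$, and
$\omega$ becomes a bi-invariant form. Its value at $e$ is the restriction
of $X^*c_y$ to $\fz\oplus\fs\oplus0$, so it is cohomologous to
$\lambda\omega_0$. On a reductive Lie algebra, cohomologous invariant
forms are equal.
\end{proof}

\section{General forms}

In this section we single out the linear types for which we can prove a
converse to Theorem \ref{flat_thm}.

\subsection{Linear theory}

Let $V$ have dimension $m\geq n+1$, and write $\Lambda^k$ for
$\Lambda^kV^*$. For $D\in\gl(V)$ and $\eta\in\Lambda^{n+1}$, put
\[
(D\cdot\eta)(v_0,\ldots,v_n)=\sum_i\eta(v_0,\ldots,Dv_i,\ldots,v_n).
\]
Thus $(\xi\otimes a)\cdot\eta=\xi\wedge\iota_a\eta$ for $\xi\in V^*$ and
$a\in V$.

\begin{definition}\label{general_def}
The form $\eta$ is {\bf general} iff, whenever $D\cdot\eta$ restricts to
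zero on a subspace $H$ of codimension two, $D$ vanishes on $H$.
\end{definition}

\noindent This forces $m\geq n+3$. It is an open condition, because the
non-zero maps $H\to V$, taken up to scale and for all $H$, form a compact
space.

\begin{lemma}\label{general_lem}
Let $\eta$ be general.
\begin{enumerate}
\item The map $D\mapsto D\cdot\eta$ is injective.
\item If $\iota_a\eta$ restricts to zero on a subspace of codimension at
most three, then $a=0$. In particular, $\eta$ is nondegenerate.
\item For $\xi\neq0$, the image of $\xi\wedge\Lambda^n$ in
$\Lambda^{n+1}/\gl(V)\cdot\eta$ has dimension at least $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because subspaces of codimension two span $V$. For (2), we may
assume the subspace is $H\cap\ker\xi$, where $H$ has codimension two and
$\xi\vert_H\neq0$. Then $\xi\wedge\iota_a\eta$ vanishes on $H$, hence so
does $\xi\otimes a$. For (3), note that $D\cdot\eta\in\xi\wedge\Lambda^n$
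forces $D$ to vanish on $\ker\xi$, and such $D$ form an $m$-dimensional
space. On the other hand, (1) gives
$\dim\xi\wedge\Lambda^n=\frac{n+1}{m}\binom{m}{n+1}\geq3m$.
\end{proof}

\begin{prop}\label{dense_prop}
General forms are dense in $\Lambda^{n+1}$ if $3\leq n\leq m-7$ and
$m\geq18$, or if $n=2$ and $m\geq110$.
\end{prop}
\begin{proof}
Consider pairs $(H,D)$, with $H$ of codimension two and $D\maps H\to V$
non-zero. Each gives a linear map $T\maps\eta\mapsto(D\cdot\eta)\vert_H$,
and the forms which are not general are the union of the kernels. We
split the pairs into finitely many semialgebraic families and show that,
in each, the rank of $T$ exceeds the dimension of the family. The union
of the kernels then has positive codimension.

Let $j$ be maximal such that there are $x_1,\ldots,x_j\in H$ with
$x_1,\ldots,x_j,Dx_1,\ldots,Dx_j$ linearly independent. If $j=0$, then
$D$ is a multiple of the inclusion. This family has dimension less than
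$2m$, and $T$ has rank $\binom{m-2}{n+1}>2m$.

Suppose $1\leq i\leq j$. Choose covectors $\xi^1,\ldots,\xi^i$ with
$\xi^l(x_k)=0$ and $\xi^l(Dx_k)=\delta_{kl}$ for $k\leq i$. Let
$Y\subseteq H$ be the common kernel of the $\xi^l$ and the $\xi^l\circ D$.
The transpose of $T$ satisfies
$\iota_{\xi^l}T^t(x_k\wedge y)=\delta_{kl}\,y$ for $y\in\Lambda^nY$.
Hence
\[
\operatorname{rank}T\geq i\binom{m-2-2i}{n}.
\]
For $n\geq3$, take $i=1$. The rank is at least $\binom{m-4}{3}>m^2$,
while the space of all pairs has dimension $m^2-4$.

For $n=2$, take $i=\lceil j/2\rceil$. Since $j\leq m/2$, the rank is at
least $j(m-6)(m-8)/16$, which exceeds $6jm$. It remains to show that the
family with a given $j$ has dimension at most $6jm$. Let $S$ be the span
of the $x_k$ and $Dx_k$. By maximality, $x$ and $Dx$ are dependent modulo
$S$ for every $x\in H$. If $m-2-2j\geq2$, then $H\to V/S$ has rank at
least two, so $D$ is a multiple of the inclusion modulo $S$. Thus $D$ is
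a multiple of the inclusion plus a map of rank at most $2j$, and depends
on at most $1+4jm$ parameters. If $m-2-2j\leq1$, the same bound holds
since $m(m-2)\leq4jm$. The choice of $H$ adds $2m-4$ parameters.
\end{proof}

\subsection{Symmetries}

The first lemma is the usual rigidity of structures with discrete linear
stabilizer.

\begin{lemma}\label{rigid_lem}
If $\omega_x$ is general, then evaluation $\g_x\to T_xM$ is injective.
\end{lemma}
\begin{proof}
In coordinates, $\mathcal{L}_v\omega=\sum v^i\partial_i\omega+J_v\cdot\omega$,
where $J_v$ is the Jacobian matrix of $v$. By Lemma \ref{general_lem}(1),
the equation $\mathcal{L}_v\omega=0$ expresses $J_v$ near $x$ as a linear
function of $v$ with smooth coefficients. So $v$ solves a linear
differential equation along each ray from $x$.
\end{proof}

Suppose $B$ is an $n$-form invariant under a Lie algebra $\fa$ of
symmetries. Cartan's formula for $dB$ shows that, on $\fa$,
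\begin{equation}\label{exact}
(dB)(v_0,\ldots,v_n)\vert_x=-(\delta B_x)(v_0,\ldots,v_n).
\end{equation}
So adding $dB$ to $\omega$ does not change the class of $c_x$ on $\fa$.
We use this freedom to perturb germs which are not homogeneous.

\begin{lemma}\label{perturb_lem}
Let $\omega_x$ be general and let $\fa\subseteq\g_x$ be a subalgebra with
$\dim\fa<m=\dim M$. There is an $\fa$-invariant $n$-form $B$ near $x$
such that $\omega'=\omega+dB$ is general at $x$, its algebra of germs of
symmetries is exactly $\fa$, and $\omega'_x$ is not linearly equivalent
to any multiple of $\omega_x$.
\end{lemma}
\begin{proof}
By Lemma \ref{rigid_lem}, the action of $\fa$ near $x$ is that of a Lie
group on its product with a slice. So there are invariant functions
$t_1,\ldots,t_s$ vanishing at $x$, where $s=m-\dim\fa$, and an invariant
coframe containing the $dt_i$. Put
\[
B=t_1\beta_0+\tfrac12\sum_{i=1}^s t_i^2\beta_i ,
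\]
where the $\beta_i$ have constant coefficients in this coframe. The
coefficients of $\omega'$ form a function $F(t)$ with values in
$\Lambda^{n+1}$, and $F(0)=\omega_x+dt_1\wedge\beta_0$.

The orbit of $\omega_x$ under $\R^\times\times\mathrm{GL}(T_xM)$ is an
orbit of a real algebraic group, hence an embedded submanifold. Its
tangent space is $\gl\cdot\omega_x$. By Lemma \ref{general_lem}(3), we
can choose a small $\beta_0$ so that $F(0)$ is general and lies outside
this orbit.

Next, $\partial_iF(0)$ is the sum of $dt_i\wedge\beta_i$ and a term
independent of $\beta_1,\ldots,\beta_s$. Applying Lemma
\ref{general_lem}(3) to $F(0)$, we choose these forms in turn so that the
$\partial_iF(0)$ are linearly independent modulo $\gl\cdot F(0)$. If $w$
is a symmetry of $\omega'$, then $\mathcal{L}_w\omega'=0$ implies
\[
\sum_i dt_i(w\vert_x)\,\partial_iF(0)\in\gl\cdot F(0).
\]
So $w$ agrees at $x$ with an element of $\fa$, and by Lemma
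\ref{rigid_lem} it equals that element.
\end{proof}

\section{Germs determined by their observables}

We can now carry out the classification. The case $n=2$ is special
because the forms $\iota_v\eta$ then have degree two, just like the
differentials of invariant 1-forms.

\subsection{2-Plectic nilpotent Lie groups}

Let $\eta$ be a general 3-form on $V$. Suppose $w_1,w_2$ are independent
vectors with $\eta(w_1,w_2,\cdot)=0$, and let $W$ be their span. Then
\begin{equation}\label{nil_bracket}
[u,v]=\eta(w_1,u,v)\,w_2-\eta(w_2,u,v)\,w_1
\end{equation}
makes $V$ into a 2-step nilpotent Lie algebra $\fa$ in which $W$ is
central. Its differential is
\begin{equation}\label{P_eq}
\delta\xi=\iota_{P\xi}\eta ,
\end{equation}
where $P\xi=\xi(w_1)w_2-\xi(w_2)w_1$. In dual bases $e_i$, $\xi^i$ we
have $\delta\eta=\sum_i\iota_{P\xi^i}\eta\wedge\iota_{e_i}\eta$. This
vanishes because $P$ is skew-symmetric and 2-forms commute. So $\eta$
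extends to a left-invariant 2-plectic form on a Lie group with Lie
algebra $\fa$.

\begin{definition}
A {\bf nilpotent model} is the germ at the identity of a 2-plectic form
obtained in this way.
\end{definition}

By Lemma \ref{rigid_lem}, the symmetries of a nilpotent model are exactly
the right-invariant vector fields. These do not commute, so the germ is
not flat.

Every general 3-form admits vectors $w_1,w_2$ as above. Otherwise
$\iota_v\eta$ would be nondegenerate on $v^\perp$ for each unit vector
$v$, giving an almost complex structure on $S^{m-1}$. By Borel and Serre
\cite{BS} this requires $m=3$ or $7$, whereas Lemma \ref{general_lem}(1)
requires $m\geq9$.

Whenever (\ref{P_eq}) holds, we have
\begin{equation}\label{two_forms}
\delta(\xi\wedge\chi)=(\chi\otimes P\xi-\xi\otimes P\chi)\cdot\eta .
\end{equation}
For a nilpotent model, the endomorphisms appearing here span the space
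$\mathcal{E}$ of maps $V\to W$ whose restriction to $W$ is a scalar.
Hence $\delta\Lambda^2=\mathcal{E}\cdot\eta$. This space has dimension
$2m-3$, which is the codimension of $\Lambda^2(V/W)^*$ in $\Lambda^2$.
Therefore
\begin{equation}\label{closed_two}
\text{the closed 2-forms on $\fa$ are exactly the elements of }
\Lambda^2(V/W)^*.
\end{equation}

\begin{prop}\label{nil_prop}
A nilpotent model is determined by its observables.
\end{prop}
\begin{proof}
Let $(M',\omega',x')$ have dimension at most $m$ and a quasi-isomorphic
Lie 2-algebra. By Proposition \ref{stalk_prop} and (\ref{derivative}),
there is an isomorphism $X\maps\fa\to\g'_{x'}$, represented on a
connected neighborhood $N$ of $x'$, for which the cocycles $c_y$ on $\fa$
all lie in $\lambda(\eta+\mathcal{E}\cdot\eta)$, with $\lambda\neq0$.
Since $\eta(W,W,\cdot)=0$, we have $\eta+D\cdot\eta=(\id+D)^*\eta$ for
$D\in\mathcal{E}$. So
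\[
c_y=\lambda A_y^*\eta,\qquad A_y\in\id+\mathcal{E},
\]
and $A_y$ is unique and smooth in $y$ by Lemma \ref{general_lem}(1). Let
$\kappa(y)$ be the scalar by which $A_y$ acts on $W$.

Suppose $\kappa(y)\neq0$. Then $c_y$ is nondegenerate, so the action is
simply transitive near $y$. The map $g=\kappa A_y$ acts as $\kappa$ on
$V/W$ and as $\kappa^2$ on $W$, so it is an automorphism of $\fa$, and
$c_y=\lambda\kappa^{-3}g^*\eta$. A form invariant under a simply
transitive action is determined by its value at one point. Hence the germ
at $y$ is a multiple of the nilpotent model. This proves the proposition
if $\kappa(x')\neq0$.

Assume $\kappa(x')=0$. We will show that $\omega'$ has too many
symmetries. Since $X_v$ preserves $\omega'$, we have
$X_v(c)=\ad_v\cdot\,c=\lambda\kappa\,\ad_v\cdot\,\eta$, and therefore
\[
X_v(A)=\kappa\,\ad_v .
\]
Restricting to $W$ gives $X_v(\kappa)=0$. So $\kappa$ is locally constant
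wherever it is non-zero, and its non-zero level sets are both open and
closed in $N$. It follows that $\kappa=0$ on $N$, and that the matrix
entries of $A$ are $\fa$-invariant functions. Each $A_y$ is now a
projection onto a complement of $W$. By Lemma \ref{general_lem}(2), the
kernel of $c_y$ is exactly $W$.

Fix a non-zero $w\in W$, and let $y$ be a point with $X_w(y)\neq0$. The
isotropy algebra at $y$ is a proper subspace of $\ker c_y=W$. So the
tangent space $O$ to the orbit has dimension at least $m-1$. The non-zero
2-form $\sigma=\iota_{X_w}\omega'\vert_y$ vanishes on $O$. Since
$\dim M'\leq m$, the space $O$ is a hyperplane. This has two
consequences.

First, $d\varphi\wedge\sigma=0$ for every invariant function $\varphi$.
At points where $X_w$ vanishes, the corresponding identity is trivial.
So $\iota_{\varphi X_w}\omega'$ is closed on $N$, and $\varphi X_w$ is a
symmetry.

Second, $Y(A)\neq0$ for any $Y\in T_yM'$ outside $O$. Otherwise
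(\ref{derivative}) shows that $\gamma_Y$ is a closed 2-form on $\fa$. By
(\ref{closed_two}) we would have $\iota_w\gamma_Y=0$. This says that
$\sigma(O,Y)=0$, and so $\sigma=0$.

The germ of $X_w$ at $x'$ is non-zero. Hence there are points
$y_k\to x'$ and an entry $\varphi$ of $A$ such that $X_w$ and $d\varphi$
are both non-zero at every $y_k$. The function $\varphi$ takes infinitely
many values near each $y_k$, so the germs
$X_w,\varphi X_w,\varphi^2X_w,\ldots$ at $x'$ are linearly independent
symmetries. This contradicts $\g'_{x'}\cong\fa$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{class_thm}
Let $(M,\omega,x)$ be an $n$-plectic germ with $\omega_x$ general. It is
determined by its observables iff it is flat, or $n=2$ and it is a
nilpotent model.
\end{theorem}
\begin{proof}
The condition is sufficient by Theorem \ref{flat_thm} and Proposition
\ref{nil_prop}. Suppose the germ is determined by its observables. If
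$\dim\g_x<m$, apply Lemma \ref{perturb_lem} with $\fa=\g_x$. By
(\ref{exact}) and Proposition \ref{stalk_prop}, the resulting form has a
quasi-isomorphic Lie $n$-algebra, but it has a different linear type.
Hence $\dim\g_x=m$.

So $\omega$ is the germ of a left-invariant form on a Lie group, whose
Lie algebra we denote by $\fa=(V,[\cdot,\cdot])$. Let $\eta$ be its value
at the identity. If $\fa$ is abelian, the germ is flat. Any
$\eta'\in\eta+\delta\Lambda^n$ close to $\eta$ is general. By Lemma
\ref{rigid_lem}, the symmetries of the corresponding left-invariant form
are again the right-invariant vector fields, so by Proposition
\ref{stalk_prop} its Lie $n$-algebra is quasi-isomorphic to that of
$\omega$. The two germs are therefore isomorphic up to scale. An
isomorphism preserves symmetries, so its derivative at the identity is an
automorphism of $\fa$. Thus $\eta'$ lies in the orbit of $\eta$ under the
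real algebraic group $\R^\times\times\Aut(\fa)$. Passing to tangent
spaces, we obtain
\begin{equation}\label{tangent}
\delta\Lambda^n\subseteq\bigl(\Der(\fa)+\R\id\bigr)\cdot\eta .
\end{equation}

We will use the following elementary fact: if $T\maps V^*\to\Lambda^2$ is
linear and $T\xi$ vanishes on $\ker\xi$ for all $\xi$, then
$T\xi=\ell\wedge\xi$ for a fixed covector $\ell$. Indeed, the dual product
$u*v$ lies in the span of $u$ and $v$. So $u*(\cdot)$ acts on $V/\R u$ as
a scalar, which depends linearly on $u$.

\medskip\noindent\emph{The case $n\geq3$.}
Let $\beta=\xi_1\wedge\cdots\wedge\xi_n\neq0$, and use (\ref{tangent}) to
write $\delta\beta=D\cdot\eta$. Each term of $\delta\beta$ contains all
but one of the $\xi_i$. So $\delta\beta$, and hence $D$, vanishes on
$\ker\xi_i\cap\ker\xi_j$ for $i\neq j$. These subspaces span $V$ because
$n\geq3$. Therefore $\delta=0$ on $\Lambda^n$.

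It follows that $\delta\xi\wedge\xi_2\wedge\cdots\wedge\xi_n$ vanishes on
$\ker\xi$ for all $\xi,\xi_2,\ldots,\xi_n$. As $\dim\ker\xi\geq n+1$, the
form $\delta\xi$ vanishes on $\ker\xi$, so $\delta\xi=\ell\wedge\xi$.
Then $0=\delta\beta=n\,\ell\wedge\beta$ for all $\beta$, so $\ell=0$ and
$\fa$ is abelian.

\medskip\noindent\emph{The case $n=2$.}
Let $\xi,\chi$ be independent covectors, and write
$\delta(\xi\wedge\chi)=D\cdot\eta$. The left side vanishes on
$H=\ker\xi\cap\ker\chi$, so $D=\xi\otimes a+\chi\otimes b$. Restricting
to $\ker\xi$ gives $\chi\wedge(\delta\xi-\iota_b\eta)=0$, that is,
\[
\delta\xi=\iota_b\eta\quad\text{on }H.
\]
By Lemma \ref{general_lem}(2), the vector $b$ is independent of $\chi$,
and the resulting map $\xi\mapsto b=P\xi$ is linear. Letting $\chi$ vary,
we see that $\delta\xi-\iota_{P\xi}\eta$ vanishes on $\ker\xi$. Hence
\[
\delta\xi=\iota_{P\xi}\eta+\ell\wedge\xi .
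\]

Let $S=(S^{ij})$ be the symmetric part of $P$. Since $\eta$ is closed,
\[
0=\delta\eta=\sum_{i,j}S^{ij}\,\iota_{e_i}\eta\wedge\iota_{e_j}\eta
+3\,\ell\wedge\eta .
\]
Contracting with $v$ gives $D_v\cdot\eta=0$, where
\[
D_v(u)=2\sum_{i,j}S^{ij}\eta(e_i,v,u)\,e_j+\ell(v)u-3\ell(u)v .
\]
So $D_v=0$. Taking $u=v$ shows that $\ell=0$. The covectors
$\eta(\cdot,v,u)$ span $V^*$, so $S=0$ as well. Thus (\ref{P_eq}) holds
with $P$ skew-symmetric.

Suppose $\fa$ is not abelian, and let $W\neq0$ be the image of $P$. The
closed covectors form $\ker P$, the annihilator of $W$, so
$[\fa,\fa]=W$. For $w\in W$ the form $\iota_w\eta$ is exact. Hence
$\ad_w\cdot\,\eta=-\delta\iota_w\eta=0$, and $w$ is central. By
(\ref{P_eq}), this means that $\eta(W,W,\cdot)=0$.

Finally, choose $\xi,\chi$ with $\chi(P\xi)=1$, and let
$D=\chi\otimes P\xi-\xi\otimes P\chi$. This is a projection onto a plane
in $W$. By (\ref{two_forms}), (\ref{tangent}), and Lemma
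\ref{general_lem}(1), $D+s\id$ is a derivation for some scalar $s$. It
acts as $s$ on $V/W$, and $W=[\fa,\fa]$ is central, so it acts as $2s$ on
$W$. Hence $D\vert_W$ is a scalar, and $\dim W=2$. For a suitable basis
of $W$ the bracket is (\ref{nil_bracket}), so the germ is a nilpotent
model.
\end{proof}

\section{Summary and future work}

We have shown that Rogers' Lie $n$-algebra determines every flat germ and
every bi-invariant 2-plectic germ on a compact Lie group. For general
linear types, Theorem \ref{class_thm} gives the complete list of germs it
determines. Three remarks explain the hypotheses.

\begin{remark}[The top bracket is needed]\label{top_rem}
If $\eta$ is general, Lemma \ref{rigid_lem} gives
$\Lie(V,\eta)\simeq V[\eta]$ with $V$ abelian. The homology and the Lie
algebra of Hamiltonian vector fields are thus the same for all general
forms on $V$. In the range of Proposition \ref{dense_prop}, these Lie
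$n$-algebras nevertheless form a family with $\binom{m}{n+1}-m^2$
parameters, distinguished only by $l_{n+1}$.
\end{remark}

\begin{remark}[The dimension bound is sharp]\label{dim_rem}
In the same range, a generic $\eta$ on $V$ is general and is the
restriction of a general form on $V\oplus\R$. Apply Lemma
\ref{perturb_lem} to the latter, with $\fa=V$. We obtain a germ of
dimension $m+1$ whose Lie $n$-algebra is quasi-isomorphic to $V[\eta]$.
\end{remark}

\begin{remark}[Topology can hide the form]
On a torus, a general form with constant coefficients has only constant
symmetries, and no non-zero one is Hamiltonian. The global Lie
$n$-algebra is then abelian and does not depend on the form. This is why
we work with germs or with simply connected models.
\end{remark}

We have not classified the germs determined by their observables when
the linear type is not general. Theorems \ref{flat_thm} and
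\ref{group_thm} give examples, and the second shows that the list in
Theorem \ref{class_thm} must then grow. In all the examples we know, the
symmetries act transitively. It would be interesting to know whether this
is necessary for every linear type.

\end{document}
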